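\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,slashed}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\de}{\partial}
\newcommand{\dt}[2]{(#1\!\cdot\!#2)}
\newcommand{\topic}[1]{\medskip\noindent\textbf{$\bullet$ \underline{#1:}}\quad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Complete Chiral ALP Lagrangian \& Its Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the derivative couplings of an axion-like particle (ALP) to the non-linear electroweak Lagrangian at every chiral order, for any number of ALP insertions and without assuming CP. Through next-to-leading order we give an explicit basis and prove it complete and minimal, down to each Taylor coefficient in the Higgs field. For $n_f$ families it contains $34+49n_f^2$ real functions and two anomalous couplings. The basis in use since 2017 is incomplete: its sector requires 37 functions rather than 29, and one of the missing operators is purely bosonic. We also find a direction to which mono-$Z$, mono-$W$ and $aW\gamma$ searches are all blind. For the non-linear operator targeted by mono-$W$ searches, taken alone, kaon data give $|f_a/c_6|\gtrsim340$~TeV, against a projected HL-LHC reach of 4.5~TeV.
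\end{abstract}

\section{Motivations}

Two open questions in particle physics concern scalars. One is whether a broken global symmetry, such as that invoked for the strong CP problem, has left a light Goldstone boson $a$ with couplings weighted by a scale $f_a$. The other is whether the Higgs is composite~\cite{KG}. If it is, electroweak symmetry breaking may be better described by a chiral Lagrangian (HEFT) than by the linear expansion. An ALP could reveal the difference, provided its allowed couplings are known in both cases.

In the linear case the leading couplings are classic~\cite{GKR}, and bases are now available at higher dimensions~\cite{linear}. For the chiral case the reference result is that of Brivio et al.~\cite{Brivio}, summarised in Ref.~\cite{delRey}. It assumes CP and a single ALP insertion. It lists one leading-order (LO) operator and 20 bosonic structures at next-to-leading order (NLO). With fermions included and redundancies removed, it arrives at a one-family basis of 32 structures. Later work has counted HEFT operators without an ALP~\cite{HEFT,Graf}, analysed constant ALP couplings to massive gauge bosons~\cite{Bonnefoy}, and constructed ALP amplitudes on shell~\cite{Bertuzzo}. To our knowledge the chiral ALP basis itself has not been revised.

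Here we solve the basis problem at all orders, obtain the exact NLO basis, and derive its consequences for the proposed signals. We borrow the correspondence between operators and polynomials in momenta, including the use of power sums~\cite{HLMM}, and the decomposition of massive vectors of Ref.~\cite{Graf}.

\section{Chiral Lagrangian with an ALP}

We follow the conventions of Ref.~\cite{Brivio}:
\[
\mathbf D_\mu\U=\de_\mu\U+igW_\mu\U-\tfrac i2g'B_\mu\U\sigma_3,\qquad \V_\mu=(\mathbf D_\mu\U)\U^\dagger,\qquad \T=\U\sigma_3\U^\dagger,
\]
with $W_\mu=W^a_\mu\sigma^a/2$. The unperturbed Lagrangian is
\begin{equation}
\LL_0=\tfrac12(\de a)^2+\tfrac12(\de h)^2-V(h)-\tfrac14\sum_XX_{\mu\nu}X^{\mu\nu}-\tfrac{v^2}{4}\Tr[\V_\mu\V^\mu]\F_C(h)+i\bar\psi\slashed D\psi+\LL_{\rm Yuk},
\end{equation}
where $\F_C(0)=1$ and the Yukawa couplings are aligned with the masses. The ALP and the left-handed neutrinos are massless. The other fermion masses are non-zero and distinct, and no CKM entry vanishes. We write
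\[
a_\mu=\de_\mu a/f_a,\qquad h_\mu=\de_\mu h/v,\qquad \Z_\mu=-i\Tr[\T\V_\mu],
\]
and a dot always contracts the corresponding vectors, as in $a\cdot h=a_\mu h^\mu$.

A \emph{derivative coupling} is a gauge-invariant operator that conserves baryon and lepton number and contains the ALP, but only through $a_\mu$. Functions of $h$ are formal power series. We also allow the anomalous terms $\A_{\tilde X}=-X_{\mu\nu}\tilde X^{\mu\nu}a/f_a$ for $X=B,W,G$, with $\tilde X^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}X_{\rho\sigma}$.

We work at $\U=1$, where $\Z_\mu=gZ_\mu/c_\theta$ and only $SU(3)\times U(1)_{\rm em}$ invariance remains to be imposed. The \emph{order} $d$ counts one for each derivative, each $Z_\mu$ or $W^\pm_\mu$ and each fermion, and two for each field strength. LO means $d=2$, and the Lagrangian through NLO has $d\le4$.

We write $\simeq$ for equality up to total derivatives and the field equations of $\LL_0$. Equivalent operators give the same amplitudes at first order in their coefficients. A set of operators is \emph{minimal} if no non-zero combination has vanishing tree amplitudes for all complex on-shell momenta.

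\subsection{A basis at all orders}

Call \emph{letters} the highest-spin components of the following covariant derivatives, for $m\ge0$:
\begin{itemize}\itemsep0pt
\item $D^m$ acting on $a_\mu$, $h_\mu$, $Z_\mu$ or $W^\pm_\mu$;
\item $D^m$ acting on the self-dual or anti-self-dual part of a field strength, which includes the curls of $Z$ and $W^\pm$;
\item $D^m$ acting on a chiral fermion.
\end{itemize}
These are the components that survive the free massless field equations~\cite{HLMM,Graf}.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $d$. Let $\{O_i\}$ be a basis of the invariant polynomials in the letters that have order at most $d$, contain the ALP, and do not contain the letter $h_\mu$ itself. Then:}
\begin{itemize}\itemsep0pt
\item[(i)] \emph{every derivative coupling of order at most $d$ is equivalent to a sum $\sum_i\F_i(h)O_i$;}
\item[(ii)] \emph{the set $\{h^nO_i:n\ge n_d\}$ is minimal, where $n_d=\sum_{m=1}^dm(m+1)^2$.}
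\end{itemize}

Integration by parts is thus solved by deleting one letter. The number of free functions is the number of $O_i$, and only finitely many Taylor coefficients can be redundant.

\topic{Proof of (i)}
Let $N$ be the number of fields in a term. The field equations, their divergences, the Bianchi identities and $[D_\mu,D_\nu]$ differ from their free massless forms by two kinds of terms. Mass terms have the same $N$ and lower $d$. Interactions have larger $N$ and no higher $d$. Both kinds can be postponed, by treating decreasing $d$ at fixed $N$ and then increasing $N$. Only finitely many steps affect each $N$, so it suffices to prove the claim with the free massless equations. We denote this weaker equivalence by $\doteq$.

In momentum space, an operator with $n$ Higgs fields is a symmetric polynomial in their null momenta $q_1,\dots,q_n$. Such polynomials are generated by the power sums~\cite{Weyl}
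\[
Q_m=\sum_iq_i^{\otimes m},
\]
which here are traceless. Integration by parts replaces $Q_1$ by $-\sum_jp_j$, where the $p_j$ are the momenta of the other fields. Multiplying their letters by $p_j$ gives letters again. Hence only the $Q_m$ with $m\ge2$ are needed.

Now, up to a non-zero factor,
\begin{equation}
h^{n-r}\,\de^{m_1}h\cdots\de^{m_r}h\ \longleftrightarrow\ \sum_{i_1,\dots,i_r\ {\rm distinct}}q_{i_1}^{\otimes m_1}\cdots q_{i_r}^{\otimes m_r}=Q_{m_1}\cdots Q_{m_r}+\dots
\label{tri}
\end{equation}
The dots are products of fewer $Q$'s, whose ranks are sums of the $m_i$. For $r>n$ the sum is empty. By induction on $r$, every product of $Q_{m\ge2}$ is a combination of operators with all $m_i\ge2$. Projecting onto invariants proves (i).

\topic{The contact test}
Suppose that a combination has vanishing tree amplitudes, and let $N$ be the smallest number of fields in it. Its $N$-point amplitudes are pure contact terms, so these vanish. For $N\ge4$, fix the external particles and take two steps.

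First scale the momenta to infinity, or equivalently the masses to zero, so that only the terms of highest order survive. The mass-shell and conservation conditions are independent at any massless configuration whose momenta are non-zero and not all collinear. Each such configuration is therefore a limit of massive ones, and the highest-order terms vanish on it. By continuity they also vanish when some Higgs momenta are zero.

Next, among these terms, let $j$ be the smallest number of $Z$ or $W$ curls. Set the polarization equal to the momentum on all but $j$ of the $Z$ and $W$ legs. A curl vanishes on such a leg, so only terms with exactly $j$ curls, placed on the remaining legs, survive.

It is thus enough to test separately each group of terms with fixed particles, order and $j$. In the test, $Z_\mu$ and $W^\pm_\mu$ act as gradients of massless scalars, and the curls act as massless field strengths.

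\topic{Proof of (ii)}
A traceless symmetric tensor of rank $m$ is a sum of at most $(m+1)^2$ tensors $q^{\otimes m}$ with $q$ complex and null. The $m$ momenta $e^{2\pi ik/m}q$, $k=1,\dots,m$, contribute $m\,q^{\otimes m}$ to $Q_m$ and nothing to lower ranks. With $n_d$ Higgs momenta we can therefore give $Q_1,Q_2,\dots,Q_d$, in turn, any values.

Choosing $Q_1=-\sum_jp_j$ leaves the other legs unconstrained and $Q_2,\dots,Q_d$ arbitrary. A contact term that vanishes is then zero as a polynomial in these $Q_m$ and in the other letters. Since Eq.~\eqref{tri} is triangular, the operator is zero. This proves (ii).

\subsection{Exact relations}

Three identities are needed at NLO. Let $J_Y$, $J_3$ and $J_Q=J_3+J_Y$ be the \emph{fermionic} hypercharge, isospin and electromagnetic currents. The neutral gauge field equations are
\begin{equation}
\de_\mu B^{\mu\nu}=g'\big(\tfrac{v^2}4\F_C\Z^\nu+J_Y^\nu\big),\qquad
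(\mathbf D_\mu W^{\mu\nu})^3=g\big(-\tfrac{v^2}4\F_C\Z^\nu+J_3^\nu\big).
\label{eom}
\end{equation}
For antisymmetric $K$, the operator $a_\nu\de_\mu K^{\mu\nu}$ is a total derivative. Taking $K=\F_3B$ gives
\begin{equation}
4\pi\A_3\equiv B_{\mu\nu}a^\mu\de^\nu\F_3\ \simeq\ g'\F_3\;a\cdot\big(\tfrac{v^2}4\F_C\Z+J_Y\big).
\label{A3}
\end{equation}

Since $\mathbf D_\mu\T=[\V_\mu,\T]$, we also have
\begin{equation}
\Tr[\T[W_{\mu\nu},\V^\mu]]=\de^\mu\Tr[\T W_{\mu\nu}]-(\mathbf D^\mu W_{\mu\nu})^3 .
\label{DT}
\end{equation}
Contract with $a^\nu$, and use Eq.~\eqref{eom} together with Eq.~\eqref{A3} for $\F_3=1$. The result is
\begin{equation}
4\pi\A_6\big|_{\F_6=1}\equiv\Tr[\T[W_{\mu\nu},\V^\mu]]\,a^\nu\ \simeq\ -g\;a\cdot J_Q .
\label{A6}
\end{equation}

Finally, let $F_L$ and $F_R$ be the curvature two-forms of the connections $igW$ and $ig'B\sigma_3/2$. At $\U=1$ the difference of these connections is $\V$, so the transgression formula reads
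\[
\Tr F_L^2-\Tr F_R^2={\rm d}\,\Tr\big[\V(F_L+F_R)-\tfrac13\V^3\big].
\]
This is the anomalous divergence of the Goldstone--Wilczek current~\cite{GW}. Multiplying by $a/f_a$ and integrating by parts gives
\begin{equation}
g^2\A_{\tilde W}-g'^2\A_{\tilde B}\ \simeq\ 2i\,a_\nu\big(2g\Tr[\tilde W^{\mu\nu}\V_\mu]+g'\tilde B^{\mu\nu}\Tr[\T\V_\mu]\big)+\tfrac43\A_\epsilon\big|_{\F_\epsilon=1},
\label{GW}
\end{equation}
where
\begin{equation}
\A_\epsilon(h)=\epsilon^{\mu\nu\rho\sigma}a_\mu\Tr[\V_\nu\V_\rho\V_\sigma]\,\F_\epsilon(h).
\label{Aeps}
\end{equation}
Only two of the three $\A_{\tilde X}$ are therefore independent of the derivative couplings. This agrees with the observation of Ref.~\cite{Bonnefoy} that couplings to massive gauge bosons are not fixed by anomalies.

\subsection{The basis through NLO}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
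ALPs & CP-even & CP-odd\\\hline
1 & $\dt aZ^{\,\star}$,\quad $\dt aZ\dt hh$,\quad $\dt ah\dt Zh$ & $\dt ah\dt hh$,\quad $\dt ah\dt ZZ$,\quad $\dt aZ\dt hZ$\\
 & $\im[\dt a{W^+}\dt h{W^-}]$,\quad $\dt aZ\dt ZZ$ & $\dt ah\dt{W^+}{W^-}$,\quad $\re[\dt a{W^+}\dt h{W^-}]$\\
 & $\dt aZ\dt{W^+}{W^-}$,\quad $\re[\dt a{W^+}\dt Z{W^-}]$ & $\im[\dt a{W^+}\dt Z{W^-}]$\\
 & $\tilde B^{\mu\nu}Z_\mu a_\nu$,\quad $\tilde W^{3\mu\nu}Z_\mu a_\nu$ & $B^{\mu\nu}Z_\mu a_\nu$,\quad $W^{3\mu\nu}Z_\mu a_\nu$\\
 & $\re[\tilde W^{+\mu\nu}W^-_\mu]a_\nu$,\quad $\im[W^{+\mu\nu}W^-_\mu]a_\nu^{\ \star}$ & $\re[W^{+\mu\nu}W^-_\mu]a_\nu$,\quad $\im[\tilde W^{+\mu\nu}W^-_\mu]a_\nu^{\ \star}$\\
 & $\epsilon^{\mu\nu\rho\sigma}a_\mu\Tr[\V_\nu\V_\rho\V_\sigma]$ & \\\hline
2 & $\dt aa^{\,\star}$,\quad $\dt aa\dt hh$,\quad $\dt ah^2$ & $\dt aa\dt hZ$,\quad $\dt ah\dt aZ$\\
 & $\dt aa\dt ZZ$,\quad $\dt aZ^2$ & \\
 & $\dt aa\dt{W^+}{W^-}$,\quad $\dt a{W^+}\dt a{W^-}$ & \\\hline
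3 & $\dt aa\dt aZ$ & $\dt aa\dt ah$\\\hline
4 & $\dt aa^2$ &
\end{tabular}
\caption{\it The 34 bosonic structures, for a CP-odd ALP. Each multiplies its own real function of $h$, which vanishes at $h=0$ for the starred entries. The field strengths are those of $SU(2)_L\times U(1)_Y$ at $\U=1$.}
\label{tab}
\end{table}

The bosonic structures are listed in Table~\ref{tab}. The fermionic ones are seven currents with hermitian flavour matrices,
\begin{equation}
a_\mu\,\bar\psi\gamma^\mu C_\psi(h)\psi,\qquad\psi=u_L,u_R,d_L,d_R,e_L,e_R,\nu_L,
\label{cur}
\end{equation}
and 21 chirality-flipping structures, each with a complex matrix function of $h$ and added to its conjugate:
\begin{equation}
\begin{gathered}
a_\mu h_\nu\,\bar\psi_L\Gamma^{\mu\nu}\psi_R,\qquad a_\mu Z_\nu\,\bar\psi_L\Gamma^{\mu\nu}\psi_R,\qquad\dt aa\,\bar\psi_L\psi_R\qquad(\psi=u,d,e),\\
a_\mu W^+_\nu\,\bar u_L\Gamma^{\mu\nu}d_R,\qquad a_\mu W^-_\nu\,\bar d_L\Gamma^{\mu\nu}u_R,\qquad a_\mu W^+_\nu\,\bar\nu_L\Gamma^{\mu\nu}e_R .
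\end{gathered}
\label{flip}
\end{equation}
Here $\Gamma^{\mu\nu}$ is either $\eta^{\mu\nu}$ or $\sigma^{\mu\nu}$. The constants $C_\psi(0)$ are taken modulo the $1+n_f$ currents of baryon number and of the individual lepton numbers.\footnote{Their anomalies are proportional to the left side of Eq.~\eqref{GW}. They shift other coefficients of the basis and do not change the count.}

\medskip
\noindent\textbf{Result 2.} \emph{Table~\ref{tab} and Eqs.~\eqref{cur} and \eqref{flip}, together with $\A_{\tilde B}$ and $\A_{\tilde G}$, form a complete and minimal basis for $d\le4$. It contains $34+49n_f^2$ real functions, and none of the Taylor coefficients retained is redundant.}

\topic{Completeness}
Let $x,y,z,w$ range over $a,Z,W^\pm$. Write $z_{\mu\nu}$ for a symmetric rank-two letter, which may also be $h_{\mu\nu}$. No letter of order three contracts with a single vector to a scalar. The invariants $O_i$ of Result~1 are therefore of two kinds. The first kind is
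\[
x\cdot y,\quad a_\mu\bar\psi\gamma^\mu\psi,\quad\dt xy\dt zw,\quad\epsilon(x,y,z,w),\quad X^{\mu\nu}x_\mu y_\nu,\quad\tilde X^{\mu\nu}x_\mu y_\nu,\quad x_\mu y_\nu\bar\psi_L\Gamma^{\mu\nu}\psi_R .
\]
Their neutral combinations containing $a_\mu$ are all in the list. The second kind is
\[
x^\mu y^\nu z_{\mu\nu},\qquad x_{\mu\nu}y^{\mu\nu},\qquad a^\mu\bar\psi_LD_\mu\psi_R,\qquad a^\mu(D_\mu\bar\psi_L)\psi_R .
\]
These reduce to listed operators containing $h_\mu$:
\begin{align}
2\F\,x^\mu y^\nu z_{\mu\nu}&\doteq\dt xy\dt z{\de\F}-\dt xz\dt y{\de\F}-\dt yz\dt x{\de\F},\nonumber\\
2\F\,x_{\mu\nu}y^{\mu\nu}&\doteq\F''\,(\de h)^2\dt xy,\label{red}\\
2\F\,a^\mu\bar\psi_LD_\mu\psi_R&\doteq-\bar\psi_L(\slashed\de\F)\slashed a\,\psi_R ,\nonumber
\end{align}
and likewise when $D_\mu$ acts on $\bar\psi_L$. The first line follows from $\de_\nu[\F\dt xyz^\nu]\doteq0$ and its two permutations. The second follows by integrating $\F\,\Box\dt xy$ by parts, and the third from $2a^\mu=\{\slashed a,\gamma^\mu\}$. Terms with a curl are omitted in Eq.~\eqref{red}. The proof of Result~1 never removes a curl, so it reduces them to $X^{\mu\nu}x_\mu y_\nu$ and its dual.

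It remains to remove the excluded constants:
\begin{itemize}\itemsep0pt
\item That of $a\cdot a$ rescales $a$.
\item That of $a\cdot Z$ is removed by Eq.~\eqref{A3} with $\F_3=1$.
\item The entry $\im[W^{+\mu\nu}W^-_\mu]a_\nu$ is proportional to $\A_6$, so its constant is removed by Eq.~\eqref{A6}.
\item The constant of its dual is a total derivative, by Eq.~\eqref{DT} with $W\to\tilde W$ and the Bianchi identity.
\item Constant couplings to the baryon and lepton currents vanish by current conservation.
\end{itemize}
Finally, Eq.~\eqref{GW} eliminates $\A_{\tilde W}$.

\topic{Minimality}
Take a combination with vanishing amplitudes. It has no two-field terms, so we start at $N=3$.

The $a\gamma\gamma$ and $agg$ amplitudes exclude $\A_{\tilde B}$ and $\A_{\tilde G}$. The $aZh$ and $aah$ amplitudes are $p_a\cdot\varepsilon_Z$ and $p_1\cdot p_2$, which exclude the slopes of the two LO entries. Six constants multiply a field strength. The two helicity amplitudes of $Z\to a\gamma$ exclude two of them. In each of the channels $aZZ$ and $aW^+W^-$, two more give the independent forms $\dt{p_a}{\varepsilon_1}\dt{p_a}{\varepsilon_2}$ and $\epsilon(p_1,p_2,\varepsilon_1,\varepsilon_2)$.

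For charged fermions, the Dirac equation turns the constant currents into
\[
\bar u_i\big[(m_iC_L^{ij}-m_jC_R^{ij})P_L+(m_iC_R^{ij}-m_jC_L^{ij})P_R\big]u_j .
\]
This vanishes only for diagonal vector couplings $C_u,C_d,C_e$, and it leaves $C_\nu$ free. Rotating the fermions by $\exp(iC_\psi a/f_a)$ converts these survivors into the four-field operator
\begin{equation}
\frac{ig}{\sqrt2}\frac a{f_a}W^+_\mu\big[\bar u_L\gamma^\mu(C_uV-VC_d)d_L+\bar\nu_L\gamma^\mu(C_\nu-C_e)e_L\big]+{\rm h.c.},
\label{rot}
\end{equation}
where $V$ is the CKM matrix.

For $N\ge4$ we apply the contact test. With $n$ Higgs legs and $s_{ij}=p_i\cdot p_j$, the massless contact terms span the following spaces.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|l}
Structure & smallest $n$ & contact terms\\\hline
$x\cdot y$ & 2 & $s_{12}$\\
$\dt ah\dt hh$ & 3 & $Q_2(p_a,p_a)$\\
$x,y$ and two $h_\mu$ & 2 & $s_{12}^2$,\ \ $Q_2(p_1,p_2)$\\
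$x,y,z$ and one $h_\mu$ & 1 & $s_{12}s_{13}$,\ \ $s_{12}s_{23}$,\ \ $s_{13}s_{23}$\\
$\dt xy\dt zw$ & 0 & $s_{12}s_{34}$,\ \ $s_{13}s_{24}$,\ \ $s_{14}s_{23}$\\
$\A_\epsilon$ & 1 & $\epsilon(p_1,p_2,p_3,p_4)$\\
$X^{\mu\nu}x_\mu y_\nu$ and dual & 1 & $\langle3|p_1p_2|3\rangle$,\ \ $[3|p_1p_2|3]$\\
Eq.~\eqref{cur} & 1 & $\langle1|p_a|2]$\\
Eq.~\eqref{flip} & 0 (1 with $h_\mu$) & $\langle12\rangle\,p_3\!\cdot\!p_4$,\ \ $\langle1|[p_3,p_4]|2\rangle$
\end{tabular}
\end{center}
In the last row $p_4=Q_1$ when the vector is $h_\mu$. For identical particles only the symmetric combinations occur. In each case there are as many forms as listed operators.

At the smallest $n$, the first five rows reduce to the sets
\[
\{s\},\quad\{s^2+t^2+u^2\},\quad\{s^2,tu\},\quad\{st,su,tu\},\quad\{s^2,t^2,u^2\},
\]
and the last row to $\langle12\rangle\{s,\,t-u\}$. Each set is independent for $s+t+u=0$. The sixth row is non-zero at five points, and parity separates it from the fifth. The seventh and eighth rows are non-zero at four points and are separated by helicity. Independence for larger $n$ follows by setting the additional Higgs momenta to zero.

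Two terms with $N=4$ are not covered by this table. One is the constant in $\A_\epsilon$. Once the other $aZW^+W^-$ terms are excluded it stands alone, and it gives $\epsilon(p_a,\varepsilon_Z,\varepsilon_+,\varepsilon_-)\ne0$. The other is Eq.~\eqref{rot}, which stands alone once the higher-order terms of Eq.~\eqref{flip} are excluded. It vanishes only if $C_u=C_d\propto1$ and $C_\nu=C_e$. These are the baryon and lepton currents already removed, so all coefficients vanish.

\topic{Comparison with earlier bases}
For one family, one ALP and CP conservation, Result~2 requires $12+7+18=37$ functions. Of the 32 structures of Ref.~\cite{Brivio}, three are the $\A_{\tilde X}$ and carry no function. The other 29 cannot span this space.

The gap is already present among the bosonic operators. The only derivative couplings with an $\epsilon$ tensor in that list are $\A_1$, $\A_2$ and $\A_7$, which span the three CP-even entries of Table~\ref{tab} with a dual field strength. Operators without an $\epsilon$ tensor cannot produce one in a bosonic tree amplitude. By minimality, the $h$-dependent part of $\A_\epsilon$ is therefore new.

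As a check, the same enumeration without the ALP gives 15 four-derivative scalar structures, the known HEFT number~\cite{HEFT}.

\section{ALP phenomenology}

As in Refs.~\cite{Brivio,delRey}, we take $m_a\lesssim1$~MeV and an ALP that escapes detection. Its mass is negligible in all the processes below.

\subsection{Gauge boson signatures}

\topic{A blind direction}
Photon bounds motivate the choice $c_{\tilde B}=-t_\theta^2c_{\tilde W}$, for which mono-$Z$ data gave $|f_a/c_{\tilde W}|>3.8$~TeV~\cite{delRey}. This is exactly the combination on the left of Eq.~\eqref{GW}. The two field-strength terms on the right are constant parts of $\A_2$ and $\A_1$. If they are subtracted, all that remains is
\begin{equation}
\frac{4c_{\tilde W}}{3g^2}\,\A_\epsilon\big|_{\F_\epsilon=1},
\end{equation}
a pure $aZW^+W^-$ vertex. It does not enter $Z\to a\gamma$ or $q\bar q^{(\prime)}\to aZ,\,aW,\,aW\gamma$ at tree level. In the chiral theory, therefore, no combination of these leading-order channels bounds $c_{\tilde W}$ once the other coefficients are free. Processes such as $pp\to aW^\pm Z$ and $aW^+W^-$ are sensitive to this direction.

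\topic{Kaon decays versus mono-$W$}
The operator $\A_6$ was proposed as a mono-$W$ signal of non-linearity, with an HL-LHC reach of $|f_a/c_6|=4.5$~TeV~\cite{delRey}. By Eq.~\eqref{A6}, its constant part is a fermionic current that violates weak isospin. Leptonic couplings of that kind were studied in Ref.~\cite{ADG}. For quarks, a $W$ loop induces $s\to da$, as it does for the linear operators~\cite{ILS,Bauer}.

Subtracting the baryon current, whose anomaly matters only at the next loop order, the quark coupling becomes
\[
\kappa\,a_\mu\sum_i\bar u_i\gamma^\mu u_i,\qquad\kappa=-\frac{gc_6}{4\pi}.
\]
Down-type quarks now have no tree-level coupling. In unitary gauge a single diagram generates $C_{ds}\,a_\mu\bar d_L\gamma^\mu s_L$, with the ALP attached to the internal up-type quark. Neglecting external momenta in the loop, and with $r=(2-D)/D$,
\begin{equation}
iC_{ds}=\frac{\kappa g^2}2\sum_iV^*_{id}V_{is}\int\!\frac{d^Dk}{(2\pi)^D}\,\frac{(2-D)(rk^2+m_i^2)-(k^4+r\,m_i^2k^2)/m_W^2}{(k^2-m_i^2)^2(k^2-m_W^2)} .
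\end{equation}
Set $m_W=1$, $x=m_i^2$, $D=4-2\epsilon$ and $L=1/\bar\epsilon+\ln(\mu^2/m_i^2)$. In units of $i/16\pi^2$, the integrals $I_n$ with numerator $(k^2)^n$ are
\[
I_0=\frac{1-x+\ln x}{(1-x)^2},\qquad I_1=L+I_0,\qquad I_2=x(2L+1)+I_1 .
\]
The left- and right-handed quark currents contribute, respectively,
\[
(2-D)rI_1-I_2=-\tfrac32-x(2L+1),\qquad x\big[(2-D)I_0-rI_1\big]=x\big(\tfrac12L-\tfrac14-\tfrac32I_0\big).
\]
The second expression agrees with the known result for a right-handed top coupling~\cite{Bauer}. The constant in the first cancels by CKM unitarity.

Suppose that only $c_6$ is non-zero at an $\overline{\rm MS}$ scale $\Lambda$. Keeping the top quark, with $y_t^2=2m_t^2/v^2$ and $x_t=m_t^2/m_W^2$, we obtain
\begin{equation}
C_{ds}=\frac{3g\,c_6\,y_t^2}{128\pi^3}\,V^*_{td}V_{ts}\left[\ln\frac{\Lambda^2}{m_t^2}+\frac56+\frac{1-x_t+\ln x_t}{(1-x_t)^2}\right].
\label{Cds}
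\end{equation}
For $g=0.65$, $m_t=163$~GeV, $|V_{td}V_{ts}|=3.5\times10^{-4}$ and $\Lambda=1$~TeV, the bracket is $4.3$ and $|C_{ds}|=6.5\times10^{-7}|c_6|$.

The decay rate is
\[
\Gamma(K^+\to\pi^+a)=\frac{|C_{ds}|^2m_K^3}{64\pi f_a^2}\Big(1-\frac{m_\pi^2}{m_K^2}\Big)^3f_0^2,\qquad f_0\approx0.97 .
\]
The NA62 limit ${\rm Br}(K^+\to\pi^+a)<2.9\times10^{-11}$ at 90\%~C.L.~\cite{NA62} then gives $f_a/|C_{ds}|>5.3\times10^{11}$~GeV, consistent with Ref.~\cite{Guadagnoli}. Hence
\begin{equation}
|f_a/c_6|\gtrsim340~{\rm TeV}.
\label{bound}
\end{equation}
This is about 75 times the projected mono-$W$ reach, for the same mass range and the same one-operator hypothesis. Even without the logarithm the bound would be about 50~TeV. It is a one-loop result, and it can be evaded by tuning other coefficients, such as the tree-level $ds$ current, against Eq.~\eqref{Cds}.

\subsection{Higgs signatures}

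\topic{Mono-$h$ and $h\to aZ$}
Table~\ref{tab} contains no $a\gamma h^n$ contact term for any $n$. By Eq.~\eqref{A3}, the $a\gamma h$ vertex of $\A_3$ is one particular combination of the couplings
\[
\LL\supset\frac hv\,a_\mu\Big(\xi\,v^2\Z^\mu+\sum_\psi C'_\psi\,\bar\psi\gamma^\mu\psi\Big).
\]
For $c_3\F_3=c_3+2\tilde a_3h/v$, that combination is $\xi=g'\tilde a_3/8\pi$ and $C'_\psi=g'\tilde a_3Y_\psi/2\pi$.

For massless quarks, $Z$ exchange and the contact term add to
\[
C^{\rm eff}_\psi=C'_\psi-\frac{4\xi\,m_Z^2\,(T_3-s_\theta^2Q)_\psi}{\hat s-m_Z^2}.
\]
The squared amplitude for each chirality is $|C^{\rm eff}_\psi|^2\,\hat t\hat u/(f_av)^2$. Averaging over spins and colours and integrating gives
\begin{equation}
\hat\sigma(q\bar q\to ah)=\frac{|C^{\rm eff}_{q_L}|^2+|C^{\rm eff}_{q_R}|^2}{1152\pi f_a^2v^2}\,\frac{(\hat s-m_h^2)^3}{\hat s^2}.
\end{equation}
The operators of Eq.~\eqref{flip} do not interfere with this. At tree level $h\to aZ$ measures $\xi$ alone, whereas the growth of $\hat\sigma$ with energy comes entirely from the currents. A mono-$h$ limit on $\tilde a_3$ thus tests one line in a four-dimensional space of first-family quark couplings.

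\topic{The new operator}
With $\U=e^{i\sigma_a\pi^a/v}$, the leading Goldstone term of Eq.~\eqref{Aeps} is
\[
12\,\F_\epsilon\,\epsilon^{\mu\nu\rho\sigma}a_\mu\de_\nu\pi^1\de_\rho\pi^2\de_\sigma\pi^3/v^3 .
\]
For $c_\epsilon\F_\epsilon=c_\epsilon+2\tilde a_\epsilon h/v$, the high-energy amplitude is therefore
\begin{equation}
|\mathcal M(a\,h\,W^+_LW^-_LZ_L)|=\frac{24\,|\tilde a_\epsilon\,\epsilon(p_a,p_+,p_-,p_Z)|}{f_av^4}.
\end{equation}
This triple-product structure is absent from the earlier basis. In the linear expansion, a contact term with five scalars and four momenta first appears at dimension nine.

The operator does occur in a standard composite model. The $SO(6)/SO(5)$ theory admits a Wess--Zumino--Witten term~\cite{SO6}, equal to $2\pi k$ times the integral of the unit-normalised volume form of $S^5$, with $k$ an integer. Parametrise $S^5$ by $(\sin\varphi\;u,\ \cos\varphi\;e^{ia/f_a})$, where $u\in S^3$ represents $\U$ and $\varphi$ is the Higgs angle. The form is
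\[
\frac1{4\pi^3}\,{\rm d}(\sin^4\varphi)\wedge{\rm vol}_{S^3}\wedge\frac{{\rm d}a}{f_a},\qquad{\rm vol}_{S^3}=\pm\tfrac1{12}\Tr\V^3 .
\]
In the limit of vanishing gauge couplings the term is thus exactly $\A_\epsilon$, with $c_\epsilon\F_\epsilon=\pm k\sin^4\varphi/24\pi^2$.

\section{Conclusions}

At any chiral order, the derivative couplings of an ALP are spanned by the on-shell invariants free of $\de_\mu h$, each multiplied by a function of $h$. Only finitely many Taylor coefficients can be redundant, and through NLO we have removed all of them. The resulting basis has 83 real functions for one family and 475 for three, plus two anomalous couplings. It completes the earlier CP-even, single-ALP basis and extends it to CP violation and to any number of ALP insertions.

The exact relations also change how the proposed signals should be read. The leading gauge boson channels share a blind direction, which $aWZ$ and $aWW$ production can probe. Mono-$h$ production at high energy measures quark currents. For $\A_6$ taken alone, existing kaon data already exclude the range accessible to mono-$W$ searches at the HL-LHC. We have not estimated collider sensitivities to the new operators, which would require dedicated simulations.

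\end{document}
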